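\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{mathrsfs}
\usepackage{geometry}
\DeclareMathOperator{\df}{df}
\newcommand{\A}{\mathscr{A}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openproblem}{Open Problem}

\begin{document}
\title[The shortest collapsing words]{Determining the growth of\\the length of the shortest collapsing words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the shortest $k$-collapsing words over $t \ge 2$ letters have length $t^{\Theta(k)}$.
A word is $k$-collapsing if it decreases the size of the state set by at least $k$ in every finite automaton where some word does so.
Such words were introduced by Sauer and Stone in 1991.
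Their length is at least $t^k$, whereas the upper bound of Margolis, Pin, and Volkov from 2004 is of order $t^{k(k+1)/2}$.
Our upper bound is $(27t)^{4k+3}$.

The proof adapts the alternative between avoiding and compressing that Szyku{\l}a used for reset words.
On the way, we prove that a random input resets a synchronizing $n$-state automaton after at most $2(22t)^{n-1}$ letters on average, and that one word of length $2^{O(n)}t^n$ has the minimum rank in all $n$-state automata.
In both cases $t^{n-1}$ is a lower bound.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{automaton} $\A(Q,\Sigma,\delta)$ consists of a finite set of \emph{states} $Q$, a finite \emph{alphabet} $\Sigma$, and a total \emph{transition function} $\delta\colon Q\times\Sigma\to Q$.
We put $n=|Q|$ and $t=|\Sigma|$, and we always assume $t\ge 2$.
The state reached from $q$ by reading a word $w\in\Sigma^*$ is $q\cdot w$.
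The image and the preimage of $S\subseteq Q$ under $w$ are $S\cdot w$ and $S\cdot w^{-1}$, and $q\cdot w^{-1}$ stands for $\{q\}\cdot w^{-1}$.
The words of length at most $i$ form the set $\Sigma^{\le i}$.
Logarithms are binary.

The \emph{rank} of $w$ is $|Q\cdot w|$, and its \emph{deficiency} is $\df(w)=n-|Q\cdot w|$.
We will often use the fact that $\df(uwv)\ge\df(w)$ for all words $u,v$.
Words of rank $1$ are \emph{reset} words, and automata that have them are \emph{synchronizing}.
The states outside $Q\cdot w$ are said to be \emph{avoided} by $w$.
A word of deficiency at least $k$ is \emph{$k$-compressing}, and an automaton that has such a word is \emph{$k$-compressible}.

A word over $\Sigma$ is \emph{$k$-collapsing} if it is $k$-compressing in every $k$-compressible automaton over $\Sigma$, regardless of the number of states.
Let $c(k,t)$ be the length of the shortest $k$-collapsing words.
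There is also a variant with a fixed number of states: a word \emph{guarantees minimum image} for $n$ if in every $n$-state automaton over $\Sigma$ it has the smallest rank among all words.
Let $\mu(n,t)$ be the length of the shortest such words.
They reset all synchronizing $n$-state automata at once, and $\mu(n,t)\le c(n-1,t)$.

For a word $v$ of length $k$, the minimal automaton of $\Sigma^*v\Sigma^*$ has $k+1$ states, and its reset words are exactly those containing $v$.
Hence, a $k$-collapsing word has every word of length $k$ as a factor, which gives the known lower bound (see~\cite{SS1991,MPV2004})
\begin{equation}\label{eq:lower}
c(k,t)\ \ge\ \mu(k+1,t)\ \ge\ t^k+k-1.
\end{equation}

It is not obvious that collapsing words exist.
This was proved in 1991 by Sauer and Stone~\cite{SS1991}, whose words have length doubly exponential in $k$.
In 2004, Margolis, Pin, and Volkov~\cite{MPV2004} noted that the Pin--Frankl bound~\cite{Fr1982,Pin1983} gives length $O(t^{k(k+1)(k+2)/6})$ for fixed $k$.
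They obtained a better bound from the following theorem of Pin:
\begin{theorem}[\cite{Pin1978,MPV2004}]\label{thm:pin}
If an automaton is $k$-compressible and $\df(w)\ge k-1$, then $\df(wuw)\ge k$ for some $u\in\Sigma^{\le k}$.
\end{theorem}
The word $u$ depends on the automaton, so all candidates are tried.
Starting from the empty word $w_0=\varepsilon$, one defines the $k$-collapsing words
$$w_k=w_{k-1}\prod_{u\in\Sigma^{\le k}}(u\,w_{k-1}).$$
The $k$-th step multiplies the length by about $t^k$, and for fixed $k$ this gives
$$c(k,t)=O\big(t^{k(k+1)/2}\big).$$
For a fixed alphabet, these words have length $2^{\Theta(k^2)}$.

Other work on collapsing words includes a characterization for $k=2$~\cite{ACV2003}, a better lower bound for $k=2$~\cite{Pr2006}, short words for $k=3$ and $t=2$~\cite{CFL2017}, and a recognition algorithm for every $k$~\cite{Pe2008}; the area is surveyed in~\cite{APV2006}.
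To our knowledge, the gap between the linear and the quadratic exponent has remained open.
For $\mu(n,t)$, besides the bound $O(t^{n(n-1)/2})$ from~\cite{MPV2004}, there is the trivial bound $n^{tn+3}$, obtained by concatenating one word for each automaton.

Our starting point is the method by which Szyku{\l}a~\cite{Sz2018} improved the upper bound on the length of the shortest reset words.
It has two parts.
First, if $\emptyset\ne A\subsetneq S$ and $A\nsubseteq S\cdot w$ for some word $w$, then a word $u$ of length at most $n-|A|$ satisfies $A\nsubseteq S\cdot u$ or $|S\cdot u|<|S|$, that is, it either avoids or compresses.
Second, following Trahtman~\cite{Tr2011}, the deficiency of a word $x$ is increased by prepending a word that avoids a state which $x$ merges with no other.
There are at least $n-2\df(x)$ such states.
Thus the lengths involved depend on the deficiency and not on $n$, which makes the method suitable for collapsing words.

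In this paper we prove that the exponent is linear:
$$c(k,t)\le(27t)^{4k+3}.$$
Together with~\eqref{eq:lower}, this gives $\log c(k,t)=\Theta(k\log t)$, uniformly in $k$ and $t$.
We first extend the alternative between avoiding and compressing so that a set of at most $k+1$ words works for all partitions of $Q$.
We deduce that a random word becomes $k$-compressing after at most $2(22t)^k$ letters on average, because the price $t^k$ of guessing a short word is added at each step instead of being multiplied.
This already yields
$$\mu(n,t)\le 4(22t)^{n-1}(tn\log n+1).$$
To handle automata of unbounded size, we use the alternative once more: there is a single word that, in every $k$-compressible automaton without a $k$-compressing letter, either is $k$-compressing or has a prefix that can be extended to avoid many different states.
In the latter case we finish by prepending.
We do not determine the optimal constant in the exponent; this and other questions are listed at the end.

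\section{Random words}

In this section, $k\ge 1$ and $\A(Q,\Sigma,\delta)$ is a $k$-compressible $n$-state automaton.

We use the standard linear representation of $\A$ (cf.~\cite{Pin1978,Sz2018}).
A subset $S\subseteq Q$ has the characteristic row vector $[S]\in\mathbb{R}^Q$.
A word $w$ has the matrix $[w]$, whose entry $(p,q)$ is $1$ if $p\cdot w=q$ and $0$ otherwise; thus $[uv]=[u][v]$.
For a vector $\alpha\in\mathbb{R}^Q$ and $P\subseteq Q$, let $\alpha(P)$ be the sum of the entries of $\alpha$ indexed by $P$.
Then
$$([S][w])(P)=|S\cap P\cdot w^{-1}|\qquad\text{and}\qquad([S][w])(Q)=|S|.$$

Given $S\subseteq Q$ and a set of words $U$, we call a subset $P\subseteq Q$ \emph{balanced} if every word from $U$ maps exactly one state of $S$ into $P$.
So if $P$ is not balanced, then some word from $U$ either maps $S$ outside $P$ or maps two states of $S$ into $P$.
The next lemma is a version of the key lemma of~\cite{Sz2018} with subsets in place of single states.
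The words are selected as in~\cite{BS2016}, and it will be essential that they do not depend on the subsets.

\begin{lemma}\label{lem:balanced}
For every non-empty $S\subseteq Q$ there is a non-empty set $U\subseteq\Sigma^{\le k}$ of at most $k+1$ words such that every family of pairwise disjoint subsets of $Q$ has at most $n-k$ balanced members.
\end{lemma}
\begin{proof}
For a set of words $U$, let $L(U)$ be the span of the vectors $[S][u]$ with $u\in U$.
We start from $U=\{\varepsilon\}$.
While $|U|\le k$ and there are $u\in U$ and $a\in\Sigma$ with $[S][ua]\notin L(U)$, we add one such word $ua$ to $U$.
The $i$-th added word has length at most $i$.
Hence, the final set satisfies $U\subseteq\Sigma^{\le k}$ and $\dim L(U)=|U|\le k+1$.

Assume that $P_1,\ldots,P_{n-k+1}$ are pairwise disjoint and balanced; in particular, they are non-empty.
The equations
\begin{equation}\label{eq:balanced}
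\alpha(P_1)=\dots=\alpha(P_{n-k+1})=\alpha(Q)/|S|
\end{equation}
hold for $\alpha=[S][u]$ with $u\in U$, and so for all $\alpha\in L(U)$.
The first $n-k$ of them are linearly independent, thus $|U|=\dim L(U)\le k$.
This means that the construction stopped because $L(U)$ is invariant under all letters.
Therefore, $[S][w]\in L(U)$ for every word $w$, and~\eqref{eq:balanced} shows that $S\cdot w$ intersects each $P_i$.
Then every word has rank at least $n-k+1$, which is impossible in a $k$-compressible automaton.
\end{proof}

We apply this to the partition defined by a word.
For $0\le d<k$, let
$$g_d(w)=\min\{\df(w),k\}-d$$
be the \emph{gain} of $w$ over $d$.

\begin{lemma}\label{lem:gain}
Let $0\le d<k$ and let $x$ be a word with $\df(x)\ge d$.
There is a set $U\subseteq\Sigma^{\le k}$ of at most $k+1$ words such that for every word $y$ with $\df(y)\ge d$ we have
$$\sum_{u\in U}g_d(xuy)\ge\frac{k-d}{2}.$$
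\end{lemma}
\begin{proof}
Take $U$ from Lemma~\ref{lem:balanced} for $S=Q\cdot x$.
All terms of the sum are non-negative, so we are done if one of the words $xuy$ is $k$-compressing.
Hence, assume that $g_d(xuy)=\df(xuy)-d$ for all $u\in U$.

The sets $q\cdot y^{-1}$ with $q\in Q\cdot y$ partition $Q$ into $n-\df(y)$ classes.
By Lemma~\ref{lem:balanced}, at least $k-\df(y)$ classes are not balanced.
For a fixed $u\in U$, the set $S\cdot u$ intersects exactly $|Q\cdot xuy|$ classes.
Consequently:
\begin{itemize}
\item exactly $\df(xuy)-\df(y)$ classes receive no state of $S$ under $u$;
\item at most $|S|-|Q\cdot xuy|=\df(xuy)-\df(x)$ classes receive two or more states of $S$.
\end{itemize}
Summing over $U$, and using $\df(x)\ge d$, $\df(y)\ge d$, and $|U|\ge1$, we get
$$k-\df(y)\le\sum_{u\in U}\big(2\df(xuy)-\df(x)-\df(y)\big)\le 2\sum_{u\in U}g_d(xuy)-(\df(y)-d),$$
which is the required inequality.
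\end{proof}

Theorem~\ref{thm:pin} is the case $d=k-1$ and $x=y$.
The factor $k-d$ in the lemma will save us a factor $k!$ in the final bound.

Consider an infinite word whose letters are drawn from $\Sigma$ uniformly and independently.
For $0\le d\le k$, let $W_d$ be its shortest prefix of deficiency at least $d$, and let $E_d=\E|W_d|$.
A fixed $k$-compressing word occurs as a factor after finite expected time, so these numbers are finite.
Also, $E_0=0$.

\begin{lemma}\label{lem:step}
For every $0\le d<k$ there is an integer $1\le j\le k-d$ such that
$$E_{d+j}\le 2^j\cdot\frac{4(k+1)}{k-d}\cdot(E_d+t^k).$$
\end{lemma}
\begin{proof}
Put $\theta=(k-d)/(2k+2)$.
Call a word $x$ \emph{ready} if $\df(x)\ge d$ and $\E\,g_d(xW_d)\ge\theta$, where $x$ is fixed and $W_d$ is random.
For a word $x$ with $\df(x)\ge d$, let $\rho(x)$ be the length of a shortest word $u$ such that $xu$ is ready.
The set $U$ in Lemma~\ref{lem:gain} does not depend on $y$, so we can put $y=W_d$ and take expectations.
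This shows that $xu$ is ready for some $u\in U$, and so $\rho(x)\le k$.

We cut the infinite random word into consecutive \emph{rounds}.
A round is a word $w=xuy$ read as follows:
\begin{enumerate}
\item we read letters until they form a word $x$ with $\df(x)\ge d$;
\item we read further letters until they form a word $u$ such that $xu$ is ready;
\item we read further letters until they form a word $y$ with $\df(y)\ge d$.
\end{enumerate}
A part may be empty.
Each part ends at a stopping time, so the letters after it are again uniform and independent of the past.
Thus $x$ and $y$ are distributed as $W_d$, and $y$ is independent of $xu$.

To bound $\E|u|$, let $h(0)=0$ and $h(i)=t^k+t^{k-1}+\dots+t^{k-i+1}$ for $1\le i\le k$.
Suppose that during the second part the word read so far in the round has $\rho=i\ge1$.
At least one letter changes $\rho$ to $i-1$, and every letter leaves $\rho\le k$.
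So the expected value of $h(\rho)$ after the next letter is at most
$$\frac{1}{t}\,h(i-1)+\Big(1-\frac{1}{t}\Big)h(k)=h(i)-1.$$
As $0\le h(\rho)\le h(k)$, it follows that $\E|u|\le h(k)<2t^k$.

The rounds are therefore almost surely finite, independent, and identically distributed, with
$$\E|w|\le 2(E_d+t^k)\qquad\text{and}\qquad\sum_{j=1}^{k-d}\Pr[g_d(w)\ge j]=\E\,g_d(w)\ge\theta.$$
Since $\sum_{j\ge1}2^{-j}=1$, for some $1\le j\le k-d$ the probability $p=\Pr[g_d(w)\ge j]$ is at least $\theta/2^j$.
The prefix $W_{d+j}$ ends no later than the first round with gain at least $j$.
The event that none of the first $i-1$ rounds has such a gain is independent of the $i$-th round.
Hence,
$$E_{d+j}\le\sum_{i\ge1}(1-p)^{i-1}\,\E|w|=\frac{\E|w|}{p}\le\frac{2^j}{\theta}\cdot 2(E_d+t^k),$$
as claimed.
\end{proof}

Iterating the lemma bounds the expected time of compression:
\begin{theorem}\label{thm:random}
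In every $k$-compressible automaton over $t$ letters, $E_k\le 2(22t)^k$.
\end{theorem}
\begin{proof}
Let $F_d=E_d+2t^k$.
The coefficient of $E_d+t^k$ in Lemma~\ref{lem:step} is larger than $2$, so for $d$ and $j$ from that lemma we have
$$F_{d+j}\le 2^j\cdot\frac{4(k+1)}{k-d}\cdot F_d.$$
We start from $F_0=2t^k$ and apply this inequality until the index reaches $k$.
The values of $j$ sum up to $k$, no value of $d$ is used twice, and all the fractions are larger than $1$.
Therefore,
$$F_k\le 2t^k\cdot 2^k\prod_{d=0}^{k-1}\frac{4(k+1)}{k-d}=2(8t)^k\,\frac{(k+1)^k}{k!}.$$
It remains to note that $(k+1)^k/k!=\prod_{i=1}^k(1+1/i)^i\le e^k$ and $8e<22$.
\end{proof}

For $k=n-1$, we see that a random input resets a synchronizing automaton after at most $2(22t)^{n-1}$ letters on average.
This quantity was studied for particular automata by Gusev~\cite{Gu2014}.
The power of $t$ in Theorem~\ref{thm:random} is optimal, as the minimal automaton of $\Sigma^*a^k\Sigma^*$ has $E_k=t+t^2+\dots+t^k$.

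We pass from one automaton to many by the counting argument known from universal traversal sequences~\cite{AKLLR1979}.
\begin{lemma}\label{lem:common}
For $i=1,\ldots,M$, let $\A_i$ be a $k_i$-compressible automaton over $\Sigma$, where $0\le k_i\le k$.
A random word of length $4(22t)^k\,b$, where $b\ge1$ is an integer, is $k_i$-compressing in $\A_i$ for all $i$ with probability at least $1-M/2^b$.
In particular, there exists such a word of length at most $4(22t)^k(\log M+1)$.
\end{lemma}
\begin{proof}
Split the word into $b$ blocks of length $4(22t)^k$.
By Theorem~\ref{thm:random} and Markov's inequality, a block is $k_i$-compressing in $\A_i$ with probability at least $1/2$.
So all the blocks fail for $\A_i$ with probability at most $2^{-b}$, and we sum this over $i$.
For the last claim, take $b=\lfloor\log M\rfloor+1$.
\end{proof}

\begin{corollary}\label{cor:minimum_image}
For $n\ge2$ we have $\mu(n,t)\le 4(22t)^{n-1}(tn\log n+1)$.
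\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:common} with $k=n-1$ to all $n^{tn}$ automata on a fixed set of $n$ states, letting $k_i$ be the largest deficiency of a word in $\A_i$.
\end{proof}

For fixed $n$, this is $O(t^n)$, while~\eqref{eq:lower} gives the lower bound $t^{n-1}$.

\section{Improved bound on collapsing words}

Lemma~\ref{lem:common} does not give collapsing words directly, because there are infinitely many $k$-compressible automata.
We will replace being $k$-compressing with a weaker property, which depends only on a small part of the automaton.
In this section, $k\ge2$ and $\Sigma$ are fixed.

The transition from a state $p$ by a letter $a$ is \emph{solitary} if $a$ maps no other state to $p\cdot a$.
In this case, if a word $w$ avoids $p$, then $wa$ avoids $p\cdot a$.
A state $q$ is \emph{spreading} if at least $2k-1$ states, counting $q$ itself, can be reached from $q$ by solitary transitions.

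We first show that avoiding a spreading state is enough.
Avoiding words are prepended here as in~\cite{Tr2011,Sz2018}.
In addition, we put a copy of the current word in front, which makes the successive choices monotone and so keeps their number small.

\begin{lemma}\label{lem:prepending}
For every word $y$ there is a word $\Phi(y)$ of length at most
$$4(11t)^{2k-2}(|y|+2k)$$
that is $k$-compressing in every automaton over $\Sigma$ in which $y$ avoids a spreading state.
\end{lemma}
\begin{proof}
Consider a prefix-closed set of words $V=\{v_1,\ldots,v_{2k-1}\}$, listed by length and then lexicographically, and a sequence $1\le i_1\le\dots\le i_k\le 2k-1$.
They define the words
$$x_0=\varepsilon,\qquad x_j=x_{j-1}\,y\,v_{i_j}\,x_{j-1}\quad(j=1,\ldots,k).$$
Let $\Phi(y)$ be the concatenation of the words $x_k$ over all choices of $V$ and of the sequence.

Each non-empty word in $V$ has the form $v_ia$ with $i\le 2k-2$ and $a\in\Sigma$.
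The set of these $2k-2$ pairs $(i,a)$ determines $V$, since its $j$-th pair in the lexicographic order describes $v_{j+1}$.
So the number of sets $V$ is at most $\binom{t(2k-2)}{2k-2}\le(et)^{2k-2}$.
The number of sequences is $\binom{3k-2}{k}\le 2^{3k-2}$, and $|x_k|\le 2^k(|y|+2k)$.
The product of these three bounds is $4(4et)^{2k-2}(|y|+2k)$, and $4e<11$.

Now take an automaton in which $y$ avoids a spreading state $q$.
By growing a tree of solitary transitions from $q$, one new state at a time, we obtain a set $V$ as above such that the states $q_i=q\cdot v_i$ are distinct and $yv_i$ avoids $q_i$.
It remains to choose the sequence so that $\df(x_j)\ge j$ for all $j\le k$.

For a word $x$, let $N(x)$ be the set of states $p$ such that $p\cdot x=p'\cdot x$ for some $p'\ne p$.
If a state has $r\ge2$ preimages under $x$, then they contribute $r$ to $|N(x)|$ and $r-1$ to $\df(x)$.
Thus $|N(x)|\le 2\df(x)$.

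Suppose that $x_{j-1}$ has been defined.
If it is already $k$-compressing, then we put $i_j=2k-1$, and $x_j$ is $k$-compressing too.
Otherwise $|N(x_{j-1})|\le 2k-2$, and we let $i_j$ be the least index $i$ with $q_i\notin N(x_{j-1})$.
Then $q_{i_j}$ is the only state that $x_{j-1}$ maps to $q_{i_j}\cdot x_{j-1}$, and it is avoided by $x_{j-1}yv_{i_j}$.
Hence,
$$Q\cdot x_j\subseteq(Q\cdot x_{j-1})\setminus\{q_{i_j}\cdot x_{j-1}\},$$
and $\df(x_j)>\df(x_{j-1})$.
Finally, $x_{j-1}$ is a prefix of $x_j$, so $N(x_{j-1})\subseteq N(x_j)$, and the chosen indices do not decrease.
\end{proof}

We say that a word $w$ is \emph{decisive} in an automaton if either:
\begin{enumerate}
\item some prefix of $w$ avoids a spreading state, or
\item $w$ is $k$-compressing.
\end{enumerate}
Until a spreading state is avoided, the avoided states are confined to a set whose size does not depend on $n$.
This leads to the following lemma.

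\begin{lemma}\label{lem:types}
The automata over $\Sigma$ without a $k$-compressing letter can be divided into at most $2^{18k^3t^{5/2}}$ types so that automata of the same type have the same decisive words.
\end{lemma}
\begin{proof}
Take such an automaton, and let $X$ be the set of states $q$ with $|q\cdot a^{-1}|\ne1$ for some letter $a$.
For a fixed $a$, exactly $\df(a)$ states have no preimage and at most $\df(a)$ states have more than one.
Hence $|X|\le 2t(k-1)$.

Let $Z$ consist of $X$ and of all states reachable by solitary transitions from the non-spreading states of $X$.
Each state of $X$ contributes at most $2k-2$ states, including itself, so $|Z|\le m$, where $m=4tk^2$.
By the construction, a solitary transition from a non-spreading state of $Z$ ends in $Z$.

We number the states of $Z$ by $1,\ldots,|Z|$ in any way.
The \emph{type} of the automaton is the following data:
\begin{itemize}
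\item the number $|Z|$ and the set of the spreading states in $Z$;
\item for each $q\in Z$ and $a\in\Sigma$, the state $q\cdot a$ if it is in $Z$, and a special symbol otherwise;
\item for each $q\in Z$ and $a\in\Sigma$, one bit telling whether $q\cdot a^{-1}\subseteq Z$.
\end{itemize}
The number of types is at most $(m+1)2^m(2m+2)^{mt}\le(2m+2)^{m(t+1)}$.
We have $m(t+1)\le 6t^2k^2$, and $\log(2m+2)\le 2\log(3k\sqrt t)\le 3k\sqrt t$ because $3k\sqrt t\ge4$.
This gives the stated bound.

Let $H(w)=Q\setminus(Q\cdot w)$.
Then $H(\varepsilon)=\emptyset$ and
\begin{equation}\label{eq:holes}
H(wa)=\{q\in Q\mid q\cdot a^{-1}\subseteq H(w)\}.
\end{equation}
Suppose that $H(w)$ is a subset of $Z$ without spreading states, and let $q\in H(wa)$.
If $q\in X$, then $q\in Z$.
If $q\notin X$, then $q\cdot a^{-1}=\{p\}$ for some $p\in H(w)$.
So $q$ is the end of a solitary transition from a non-spreading state of $Z$, and again $q\in Z$.
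Thus $H(wa)\subseteq Z$, and by~\eqref{eq:holes} this set is determined by $H(w)$, $a$, and the type.

It follows that, given a word, the type determines the sets $H$ of its consecutive prefixes, up to and including the first one that contains a spreading state.
So it determines whether condition~(1) holds.
If condition~(1) fails, then it determines the set $H$ of the whole word, whose size is the deficiency.
\end{proof}

We are ready to prove the main result.
\begin{theorem}\label{thm:main}
For all $k\ge1$ and $t\ge2$,
$$c(k,t)\le(27t)^{4k+3}.$$
\end{theorem}
\begin{proof}
Let $\Sigma=\{a_1,\ldots,a_t\}$.
The word $a_1\cdots a_t$ is $1$-collapsing, so let $k\ge2$.

From each type in Lemma~\ref{lem:types} that contains a $k$-compressible automaton, choose one such automaton as the representative.
By Lemma~\ref{lem:common}, there is a word $s$ that is $k$-compressing in all the representatives and satisfies
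\begin{equation}\label{eq:s}
|s|\le 4(22t)^k\cdot 19k^3t^{5/2}.
\end{equation}
Let $s_i$ be the prefix of $s$ of length $i$, and define
$$w=a_1\cdots a_t\;s\;\Phi(s_1)\,\Phi(s_2)\cdots\Phi(s_{|s|}).$$

Let $\A$ be any $k$-compressible automaton over $\Sigma$.
If it has a $k$-compressing letter, then $w$ is $k$-compressing.
Otherwise, $s$ is decisive in the representative of the type of $\A$, and so also in $\A$.
Then either $s$ is $k$-compressing in $\A$, or some prefix $s_i$ avoids a spreading state of $\A$; this prefix is non-empty, as the empty word avoids nothing.
In the latter case, $\Phi(s_i)$ is $k$-compressing by Lemma~\ref{lem:prepending}.
In both cases $w$ has a $k$-compressing factor, so $w$ is $k$-collapsing.

Now we estimate the length.
Since $k^3\le 3^k$, inequality~\eqref{eq:s} gives $|s|+2k\le B$, where $B=77\,t^{5/2}(66t)^k$.
Hence,
\begin{align*}
|w|\le\ & t+B+4B^2(11t)^{2k-2}\\
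\le\ & 5B^2(11t)^{2k-2}\\
=\ & 245\cdot 726^{2k}\,t^{4k+3}.
\end{align*}
As $726<27^2$ and $245<27^3$, this is less than $(27t)^{4k+3}$.
\end{proof}

The word $s$ is the only non-explicit ingredient of the proof, and almost every word of the right length can serve as $s$.
\begin{proposition}\label{pro:algorithm}
There is a randomized algorithm that, given $k\ge2$ and $t\ge2$, runs in time polynomial in $t^k$ and outputs a word of length at most $(27t)^{4k+3}$ that is $k$-collapsing with probability at least $1-2^{-k^3t^2}$.
\end{proposition}
\begin{proof}
We draw a random word $s$ of length $4(22t)^k\,b$, where $b=\lfloor 19k^3t^{5/2}\rfloor$, and output the word $w$ from the proof of Theorem~\ref{thm:main}.
Inequality~\eqref{eq:s} holds, and $b-18k^3t^{5/2}\ge k^3t^{5/2}-1\ge k^3t^2$.
So by Lemma~\ref{lem:common}, $s$ fails in some representative with probability at most $2^{-k^3t^2}$.
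The words $\Phi(s_i)$ are written by enumerating the sets $V$ and the sequences from Lemma~\ref{lem:prepending}, and there are $t^{O(k)}$ of them.
\end{proof}

\section{Further remarks and open problems}

Theorem~\ref{thm:main} shows that the shortest $k$-collapsing words are only polynomially longer than the shortest words containing all factors of length $k$.
We have not optimized the constants, and for small $k$ the earlier bounds are better: the exponent $4k+3$ is smaller than $k(k+1)/2$ from $k=8$ on.
Three questions are left open.

\medskip
\noindent\textbf{$\bullet$ The constant in the exponent}:
For fixed $k$ and growing $t$, the exponent of $\mu(k+1,t)$ lies between $k$ and $k+1$, whereas that of $c(k,t)$ lies between $k$ and $4k+3$.
Up to lower order terms, our construction spends $k$ on the length of a prefix of $s$, another $k$ on the choice of this prefix, and $2k$ on the choice of the set $V$.
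\begin{openproblem}
Is $c(k,t)\le 2^{O(k)}\,t^{k+O(1)}$?
\end{openproblem}

\medskip
\noindent\textbf{$\bullet$ Random inputs}:
The factor $22^k$ in Theorem~\ref{thm:random} appears because every round of Lemma~\ref{lem:step} builds words of deficiency $d$ from scratch.
We know of no automata for which an exponential factor is needed.
If it can be removed, then $\mu(n,t)=t^{n+o(n)}$ for every fixed $t$.
\begin{openproblem}
Is $E_k\le k^{O(1)}\,t^k$ in every $k$-compressible automaton?
\end{openproblem}

\medskip
\noindent\textbf{$\bullet$ Explicit words}:
The words of Margolis, Pin, and Volkov are given by a formula, while Proposition~\ref{pro:algorithm} uses randomness.
By Lemma~\ref{lem:prepending}, it would suffice to construct a short word that is decisive in all $k$-compressible automata.
\begin{openproblem}
Can a $k$-collapsing word over $t$ letters be constructed deterministically in time polynomial in $t^k$?
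\end{openproblem}

\begin{thebibliography}{99}

\bibitem{AKLLR1979}
R.~Aleliunas, R.~M. Karp, R.~J. Lipton, L.~Lov\'asz, and C.~Rackoff.
Random walks, universal traversal sequences, and the complexity of maze problems.
In \emph{FOCS 1979}, pages 218--223, 1979.

\bibitem{ACV2003}
D.~S. Ananichev, A.~Cherubini, and M.~V. Volkov.
Image reducing words and subgroups of free groups.
\emph{Theoret. Comput. Sci.}, 307:77--92, 2003.

\bibitem{APV2006}
D.~S. Ananichev, I.~V. Petrov, and M.~V. Volkov.
Collapsing words: a progress report.
\emph{Internat. J. Found. Comput. Sci.}, 17(3), 2006.

\bibitem{BS2016}
M.~V. Berlinkov and M.~Szyku{\l}a.
Algebraic synchronization criterion and computing reset words.
\emph{Inform. Sci.}, 369:718--730, 2016.

\bibitem{CFL2017}
A.~Cherubini, A.~Frigeri, and Z.~Liu.
Composing short 3-compressing words on a 2-letter alphabet.
\emph{Discrete Math. Theor. Comput. Sci.}, 19(1), 2017.

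\bibitem{Fr1982}
P.~Frankl.
An extremal problem for two families of sets.
\emph{European J. Combin.}, 3:125--127, 1982.

\bibitem{Gu2014}
V.~V. Gusev.
Synchronizing automata with random inputs.
In \emph{Developments in Language Theory}, volume 8633 of \emph{LNCS}, 2014.

\bibitem{MPV2004}
S.~W. Margolis, J.-E. Pin, and M.~V. Volkov.
Words guaranteeing minimum image.
\emph{Internat. J. Found. Comput. Sci.}, 15(2):259--276, 2004.

\bibitem{Pe2008}
I.~V. Petrov.
An algorithm for recognition of $n$-collapsing words.
\emph{Theoret. Comput. Sci.}, 391:99--108, 2008.

\bibitem{Pin1978}
J.-E. Pin.
Utilisation de l'alg\`ebre lin\'eaire en th\'eorie des automates.
In \emph{Actes du 1er Colloque AFCET-SMF de Math\'ematiques Appliqu\'ees}, pages 85--92, 1978.

\bibitem{Pin1983}
J.-E. Pin.
On two combinatorial problems arising from automata theory.
\emph{Ann. Discrete Math.}, 17:535--548, 1983.

\bibitem{Pr2006}
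E.~V. Pribavkina.
On some properties of the language of 2-collapsing words.
\emph{Internat. J. Found. Comput. Sci.}, 17(3), 2006.

\bibitem{SS1991}
N.~Sauer and M.~G. Stone.
Composing functions to reduce image size.
\emph{Ars Combin.}, 31:171--176, 1991.

\bibitem{Sz2018}
M.~Szyku{\l}a.
Improving the upper bound on the length of the shortest reset word.
In \emph{STACS 2018}, volume 96 of \emph{LIPIcs}, article 56, 2018. arXiv:1702.05455.

\bibitem{Tr2011}
A.~N. Trahtman.
Modifying the upper bound on the length of minimal synchronizing word.
In \emph{Fundamentals of Computation Theory}, volume 6914 of \emph{LNCS}, pages 173--180, 2011.

\end{thebibliography}
\end{document}
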